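\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Lthm}{Theorem}
\renewcommand{\theLthm}{\Alph{Lthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\fg}{\mathrm{fib.gen}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}

\title{The fibering genus of Fano hypersurfaces via Riemann--Roch}
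\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Church, Ji, and Stapleton proved that very general Fano hypersurfaces can have arbitrarily large fibering genus. They specialize a fibration to characteristic $p$, with $p$ so large that the general fiber stays smooth. We give a short proof of their theorem in which the fibers are allowed to become singular. It uses only Riemann--Roch and duality for curves, together with basic commutative algebra. Since $p$ no longer has to be large, the proof also gives a stronger result: a very general complex hypersurface of dimension $n\geq 3$ and degree at least $3\lceil (n+g+3)/4\rceil$ has no rational fibration in curves of genus at most $g$.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to give a simple proof that hypersurfaces of large enough degree are not birationally fibered in curves of small genus. The \emph{fibering genus} $\fg(X)$ of a complex variety $X$ is the least geometric genus of the general fiber of a rational fibration of $X$ in irreducible curves. It was studied for surfaces by Konno \cite{Konno} and Ein--Lazarsfeld \cite{EL}, and for hyper-K\"ahler manifolds by Voisin \cite{Voisin}. Koll\'ar \cite{Kollar95} showed that it is positive for very general hypersurfaces of dimension $n\geq3$ and degree $d\geq 3\lceil (n+3)/4\rceil$, a range that includes Fano hypersurfaces. We reprove the following extension to higher genus, which is due to Chen, Church, Ji, and Stapleton.

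\begin{Lthm}[{\cite[Theorem A]{CCJS}}]\label{thm:A}
Fix integers $n\geq 3$ and $g\geq 1$ and a prime $p\geq 2g+3$. A very general hypersurface $X\subset\PP^{n+1}_{\CC}$ of degree
\[ d\geq p\left\lceil\frac{n+\lfloor (g+5)/2\rfloor}{p+1}\right\rceil \]
satisfies $\fg(X)\geq g+1$.
\end{Lthm}

We deduce this from an inequality that holds for every odd prime (Theorem~\ref{thm:main}). The case $p=3$ of that inequality shows that Koll\'ar's slope $3/4$ suffices in every genus, whereas the slope $p/(p+1)$ in Theorem~\ref{thm:A} tends to $1$ as $g$ grows.

\begin{Lthm}[See Corollary~\ref{cor:linear}]\label{thm:B}
Fix integers $n\geq3$ and $g\geq 0$. A very general hypersurface $X\subset\PP^{n+1}_{\CC}$ of degree $d\geq 3\lceil (n+g+3)/4\rceil$ satisfies $\fg(X)\geq g+1$.
\end{Lthm}

For a fixed Fano index, this lower bound on $\fg(X)$ is linear in $n$. The bound in \cite{CCJS} has order $\sqrt n$.

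\subsection{Comparison with previous work}
Like \cite{CCJS}, we follow Koll\'ar \cite{Kollar95} in using a degeneration of Mori \cite{Mori} from $X$ to an inseparable cover $Z\to Y$ of a hypersurface in characteristic $p$. The proof in \cite{CCJS} then draws on four substantial inputs:
\begin{enumerate}
\item Lipman's resolution of excellent surfaces and a lemma of Abhyankar--Zariski, to specialize the fibration;
\item Tate's genus change theorem \cite{Tate} and its extension by Patakfalvi--Waldron \cite{PW}, to show that the specialized fibers are smooth;
\item Koll\'ar's resolution of $Z$ and the extension of his $(n-1)$-forms to it;
\item the Brill--Noether bound on gonality, to pass from gonality to genus.
\end{enumerate}
None of these is used here. We also need no second degeneration for degrees that are not multiples of $p$.

The tools that we use instead are known, and each has a short proof, which we include. The genus inequality of Proposition~\ref{prop:specialize}, and the method of reducing Riemann--Roch spaces, come from Deuring's theory of constant reductions; see \cite{Deuring, Mathieu, Matignon, GR}. Lemma~\ref{lem:degree} is the classical bound for the genus of a curve in terms of its degree (compare \cite[\S3.11]{Stichtenoth}). Lemma~\ref{lem:positive} is a version of Koll\'ar's positivity statement, checked one valuation at a time. Lemma~\ref{lem:hurwitz} is the canonical bundle formula for an inseparable map of degree $p$, as in \cite{Tate, RS}. Formulas of this kind also lie behind the genus change theorem. The new step is to apply the formula to Koll\'ar's cover itself, where it bounds the genus directly.

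In related work, Chen--Stapleton \cite{CS} and Fiammengo \cite{Fiammengo} use the same covers to bound the degrees of maps to ruled varieties. The latter paper is the closer one. It shows that a map of low degree from $Z$ to a ruled variety or conic bundle with base $B$ forces $k(B)\subset k(Y)$, and the same inclusion separates the two cases of our Proposition~\ref{prop:cover}. Fiammengo excludes conic bundles for $d\geq3\lceil (n+2)/4\rceil$, which is better than Theorem~\ref{thm:B} for $g=0$.

\subsection{Outline of the proof}
We work only with generic fibers, which are regular curves over possibly imperfect fields. In \S\ref{sec:specialize} we show that their genus cannot increase under specialization. In \S\ref{sec:bounds} we consider a fibration of $Z$ in curves. If it factors through $Y$, its generic fiber is an inseparable cover of another curve, and the canonical bundle formula makes the genus large. If it does not, the generic fiber maps birationally onto a curve in $\PP^{n+1}$, and we compare its genus with its degree.

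\section{Background}\label{sec:background}

Let $E/F$ be a finitely generated field extension of transcendence degree $1$. The \emph{curve of $E/F$} is the regular integral projective curve $C$ over $F$ with function field $E$. The field $F'=H^0(C,\Oc_C)$ is the algebraic closure of $F$ in $E$, and the \emph{genus} is
\[ g(E/F)=\dim_{F'}H^1(C,\Oc_C). \]
Replacing $F$ by $F'$ changes neither the scheme $C$ nor the genus. Riemann--Roch and duality hold whether or not $C$ is smooth \cite[\S7.3]{Liu}. That is, if $\omega_C$ is the dualizing sheaf, $D$ is a divisor, and degrees and dimensions are taken over $F$, then
\[ h^0(D)-h^0(\omega_C(-D))=\deg D+\chi(\Oc_C),\qquad \deg\omega_C=-2\chi(\Oc_C), \]
where $\chi(\Oc_C)=[F':F](1-g(E/F))$.

\begin{definition}
Let $X$ be an $n$-dimensional variety over an algebraically closed field $k$. Then $\fg(X)$ is the minimum of $g(k(X)/F)$ over all fields $k\subset F\subset k(X)$ of transcendence degree $n-1$ over $k$.
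\end{definition}

Such a field $F$ is finitely generated, so it corresponds to a dominant rational map $X\dashrightarrow B$ with $F=k(B)$. Over $\CC$ we therefore recover the invariant of the introduction and of \cite{CCJS}.

\subsection{Regular curves over function fields}
In the next two lemmas, $k$ is algebraically closed, $F/k$ is finitely generated of transcendence degree $n-1$, and $C$ is a regular integral projective curve over $F$ of genus $g$ with $H^0(C,\Oc_C)=F$. We write $\Omega_C$ for the sheaf of differentials \emph{over $k$}. The local rings of $C$ are regular and essentially of finite type over the perfect field $k$. Hence $\Omega_C$ is locally free of rank $n$, even when $C$ is not smooth over $F$.

\begin{lemma}\label{lem:det}
The line bundle $\det\Omega_C$ has degree $2g-2$.
\end{lemma}

\begin{proof}
Embed $C$ in $P=\PP^N_F$, with ideal sheaf $\Ic$. The terms of the conormal sequence
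\[ \Ic/\Ic^2\to\Omega_{P/k}|_C\to\Omega_C\to0 \]
are locally free of ranks $N-1$, $N+n-1$, and $n$, so the first map is injective. As $\Omega_{P/k}\cong\Omega_{P/F}\oplus\Oc_P^{\oplus(n-1)}$, we get $\det\Omega_C\cong\omega_{P/F}|_C\otimes\det(\Ic/\Ic^2)^{-1}$. This is $\omega_C$ by adjunction \cite[\S6.4]{Liu}.
\end{proof}

\begin{lemma}\label{lem:degree}
Suppose that a morphism $C\to\PP^N_F$ is birational onto its image, and let $\delta$ be the degree of the pullback of $\Oc(1)$. Then $2g-2\leq\delta(\delta-3)$.
\end{lemma}

\begin{proof}
Since $F$ is infinite, we can choose coordinates such that $x_0$ and $x_1$ have no common zero on $C$. Let $H$ be the divisor of $x_0$ on $C$ and put $\xi=x_1/x_0$, so that $[F(C):F(\xi)]=\delta$. The functions $x_1/x_0,\dots,x_N/x_0$ generate $F(C)$. So the $F(\xi)$-span of their monomials of degree $\leq i$ grows strictly with $i$ until it equals $F(C)$. Hence $F(C)$ has a basis $w_0,\dots,w_{\delta-1}$ over $F(\xi)$ with $w_i\in H^0(iH)$. The functions $\xi^aw_i$ with $0\leq a\leq j-i$ lie in $H^0(jH)$ and are independent over $F$. For $j\gg0$ this gives
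\[ j\delta+1-g=h^0(jH)\geq\sum_{i=0}^{\delta-1}(j-i+1)=j\delta-\frac{\delta(\delta-3)}{2}.\qedhere \]
\end{proof}

\section{Specialization of the genus}\label{sec:specialize}

In this section we compare the genus of a function field with that of its reduction, without choosing a model over the valuation ring.

\begin{proposition}\label{prop:specialize}
Let $C$ be a smooth, projective, geometrically connected curve of genus $g$ over a field $F$. Let $v$ be a discrete valuation of $E=F(C)$ that has a uniformizer $t\in F$. Suppose that the extension $E_0/F_0$ of residue fields is finitely generated of transcendence degree $1$. Then $g(E_0/F_0)\leq g$.
\end{proposition}

\begin{proof}
Let $\hat F\subset\hat E$ be the completions. The compositum $E\hat F\subset\hat E$ is not finite over $\hat F$, since $E_0$ is not finite over $F_0$. So $\Spec\hat E\to C_{\hat F}$ hits the generic point, and $E\hat F$ is the function field of $C_{\hat F}$. Passing to $E\hat F/\hat F$ preserves the genus and the residue fields, so we may assume that $F$ is complete.

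For a finite-dimensional $F$-subspace $V\subset E$, let $V^\circ=\{s\in V: v(s)\geq0\}$, and let $V_0=V^\circ/tV^\circ\subset E_0$ be its reduction. All norms on $V$ are equivalent because $F$ is complete. Thus $V^\circ$ is a lattice in $V$, and
\begin{equation}\label{eq:dim}
\dim_{F_0}V_0=\dim_FV.
\end{equation}

Let $C_0$ be the curve of $E_0/F_0$. Take $V=H^0(C,D)$, where $D$ is an effective divisor so large that $V$ contains lifts of generators of $E_0/F_0$ and $\dim V>\max\{g,h^0(\omega_{C_0})\}$. Let $D_0$ be the smallest divisor on $C_0$ with $V_0\subset H^0(C_0,D_0)$. Both $D$ and $D_0$ are nonspecial, because each has more sections than the dualizing sheaf of its curve.

The system $V_0$ maps $C_0$ birationally onto a projective curve of degree $\deg D_0$. The $j$th graded piece of the homogeneous coordinate ring of this curve is spanned by products of $j$ elements of $V_0$, so it lies in the reduction of $H^0(C,jD)$. By \eqref{eq:dim}, its dimension is at most $h^0(C,jD)$. Letting $j\to\infty$ gives $\deg D_0\leq\deg D$. Now Riemann--Roch and \eqref{eq:dim} yield
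\[ \deg D+1-g=\dim V_0\leq h^0(C_0,D_0)=\deg D_0+\chi(\Oc_{C_0})\leq\deg D+\chi(\Oc_{C_0}). \]
Thus $h^0(\Oc_{C_0})\cdot\bigl(g(E_0/F_0)-1\bigr)\leq g-1$, which implies $g(E_0/F_0)\leq g$.
\end{proof}

\section{Lower bounds for inseparable covers and for hypersurfaces}\label{sec:bounds}

We first bound the fibering genus of Koll\'ar's covers, and then lift the bound to $\CC$. Fix an odd prime $p$ and integers $n\geq3$ and $e\geq1$. Put
\[ k=\overline{\mathbb F}_p,\qquad m=(p+1)e-n-2. \]

\begin{construction}[{\cite{Kollar95}}]\label{con:cover}
Let $Y=\{h=0\}\subset\PP^{n+1}_k$ be a general, hence smooth, hypersurface of degree $e$, and let $f$ be a general form of degree $pe$. The transition functions of $\Oc(pe)$ are $p$th powers, so $df$ is a well-defined section of $\Omega_Y(pe)$.

Forms of degree $pe$ realize all $2$-jets at each closed point of $Y$. As $p\neq2$, having a critical point with degenerate Hessian at a given point is therefore a condition of codimension $n+1$, and a general $f$ has no such critical point. So $df$ has finitely many zeros, and at each of them the partial derivatives of $f$ generate the maximal ideal.

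We now set $x_0=1$ and use the same letters for the dehomogenized polynomials. Define
\[ Z=\Spec k[x_1,\dots,x_{n+1},w]/(h,\ w^p-f). \]
Since $df\neq0$, the function $f$ is not a $p$th power in $k(Y)$. Thus $Z$ is integral of dimension $n$, and $k(Z)=k(Y)(w)$ is purely inseparable of degree $p$ over $k(Y)$.
\end{construction}

Let $k\subset F\subset k(Z)$ be a field of transcendence degree $n-1$ over $k$ that is algebraically closed in $k(Z)$. Then $k\subset F^p\subset k(Y)$, and $F$ is finite over $F^p$. Let $C$ be the curve of $k(Z)/F$, and let $\Gamma$ be the curve of $k(Y)/F^p$. There are morphisms
\[ C\xrightarrow{\ \pi\ }\Gamma\xrightarrow{\ \varphi\ }Y. \]
Here $\pi$ is finite, flat, and purely inseparable of degree $p$. The map $\varphi$ induces the identity on $k(Y)$, and it is defined everywhere because $\Gamma$ is a regular curve and $Y$ is projective. As in \S\ref{sec:background}, the sheaves $\Omega_C$ and $\Omega_\Gamma$ of differentials over $k$ are locally free of rank $n$. Let $\Nc\subset\Omega_\Gamma$ be the saturated line subbundle that is generically spanned by $df$, and set
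\[ \Lc=\det(\Omega_\Gamma/\Nc)=\det\Omega_\Gamma\otimes\Nc^{-1}. \]

\begin{lemma}\label{lem:positive}
There is an injection $\varphi^*\Oc_Y(m)\hookrightarrow\Lc$.
\end{lemma}

\begin{proof}
Let $D_1$ and $D_2$ be the divisors of zeros of the natural maps
\[ df\colon\varphi^*\Oc_Y(-pe)\to\Nc\qquad\text{and}\qquad\varphi^*\omega_Y\to\det\Omega_\Gamma. \]
Since $\omega_Y=\Oc_Y(e-n-2)$, we have $\Lc\cong\varphi^*\Oc_Y(m)\otimes\Oc_\Gamma(D_2-D_1)$, and we must show that $D_1\leq D_2$. Fix a closed point $c\in\Gamma$, and let $v$ denote the order of vanishing at $c$ of a function or of a section of $\bigwedge^i\Omega_\Gamma$. Trivialize $\Oc_Y(1)$ near $y=\varphi(c)$, so that $f$ becomes a regular function, and let $\sigma$ generate $\omega_Y$ at $y$. The claim is that $v(df)\leq v(\sigma)$.

If $df$ does not vanish at $y$, then $\sigma=df\wedge\alpha$ for a form $\alpha$ that is regular at $y$, and the claim follows.

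Otherwise $y$ is a closed point. Choose local coordinates $y_1,\dots,y_n$ at $y$, take $\sigma=dy_1\wedge\dots\wedge dy_n$, and let $r=\min_i v(y_i)\geq1$. The partial derivatives of $f$ generate the ideal $(y_1,\dots,y_n)$, so after renumbering we have $v(\partial f/\partial y_1)=r$. Write $y_i=\tau^ra_i$, where $\tau$ is a uniformizer at $c$ and $a_i\in\Oc_{\Gamma,c}$. Then $dy_i=\tau^r(da_i+ra_i\,d\tau/\tau)$. Since $d\tau\wedge d\tau=0$, we get
\[ v(dy_2\wedge\dots\wedge dy_n)\geq(n-1)r-1\geq r, \]
where the last step uses $n\geq3$. The identity $df\wedge dy_2\wedge\dots\wedge dy_n=(\partial f/\partial y_1)\,\sigma$ now gives $v(df)+r\leq r+v(\sigma)$.
\end{proof}

\begin{lemma}\label{lem:hurwitz}
The sheaf $\Qc=\Omega_{C/\Gamma}$ is a line bundle, and
\[ \det\Omega_C\cong\pi^*\Lc\otimes\Qc,\qquad\Qc^{\otimes p}\cong\pi^*\Nc. \]
\end{lemma}

\begin{proof}
Let $A\subset A'$ be the local rings of $\Gamma$ and $C$ at corresponding closed points. They are DVRs, and $A'$ is free of prime rank $p$ over $A$, so either the ramification index or the residue degree equals $p$. Let $z\in A'$ be a uniformizer in the first case, and a lift of a generator of the residue extension in the second. By Nakayama's lemma, $A'=A[z]/(z^p-u)$ for some $u\in A$. Hence
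\[ \Omega_{A'}=\bigl(A'\otimes_A(\Omega_A/A\,du)\bigr)\oplus A'\,dz. \]
In particular, $\Qc$ is freely generated by $dz$ at this point. As $\Omega_{A'}$ is free of rank $n$, the module $\Omega_A/A\,du$ is free of rank $n-1$.

Write $w=\sum a_iz^i$ with $a_i\in k(Y)$, and put $\lambda=\sum ia_iz^{i-1}$. Then $f=w^p=\sum a_i^pu^i$, so at the generic points we have
\begin{equation}\label{eq:lambda}
dw=\lambda\,dz\ \text{ in }\Qc,\qquad df=\lambda^p\,du\ \text{ in }\Omega_\Gamma.
\end{equation}
Thus $du$ is a local generator of $\Nc$, and the description of $\Omega_{A'}$ shows that the natural sequence
\[ 0\to\pi^*(\Omega_\Gamma/\Nc)\to\Omega_C\to\Qc\to0 \]
is exact. Taking determinants gives the first isomorphism. By \eqref{eq:lambda}, the divisor of the rational section $df$ of $\pi^*\Nc$ is $p$ times the divisor of the rational section $dw$ of $\Qc$. This gives the second.
\end{proof}

\begin{proposition}\label{prop:cover}
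If $m\geq1$, then $\fg(Z)\geq\min\left\{\frac{(p-1)m}{2},\ \frac{(m+1)(m+2)}{2}\right\}$.
\end{proposition}

\begin{proof}
Let $F$, $C$, and $\Gamma$ be as above, and let $g$ be the genus of $C$. All degrees are taken over $F$.

\emph{Case 1: $F\subset k(Y)$.} Then $\Gamma$ is a curve over $F$ with $H^0(\Gamma,\Oc_\Gamma)=F$, so $\deg\Lc+\deg\Nc\geq-2$ by Lemma~\ref{lem:det}. The map $\Gamma\to\PP^{n+1}_F$ induced by $\varphi$ is nonconstant, so $\deg\Lc\geq m$ by Lemma~\ref{lem:positive}. Lemma~\ref{lem:hurwitz} gives $\deg\Qc=\deg\Nc$ and, with Lemma~\ref{lem:det},
\[ 2g-2=p\deg\Lc+\deg\Nc\geq(p-1)\deg\Lc-2\geq(p-1)m-2. \]
Hence $g\geq(p-1)m/2$.

\emph{Case 2: some $b\in F$ does not lie in $k(Y)$.} Then $k(Z)=k(Y)(b)$, because this extension has prime degree. It follows that $db$ is a nonzero global section of $\Qc$, so $\deg\Qc\geq0$. It also follows that the map $C\to\PP^{n+1}_F$ induced by $\varphi\circ\pi$ is birational onto its image. Let $\delta>0$ be the degree of the pullback of $\Oc(1)$ to $C$. By Lemmas~\ref{lem:degree}, \ref{lem:det}, \ref{lem:hurwitz}, and~\ref{lem:positive},
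\[ \delta(\delta-3)\geq2g-2=\deg\pi^*\Lc+\deg\Qc\geq m\delta. \]
Hence $\delta\geq m+3$ and $2g-2\geq m(m+3)$, that is, $g\geq(m+1)(m+2)/2$.
\end{proof}

It remains to realize $k(Z)$ as a reduction of the function field of a very general hypersurface. Mori's equations \cite{Mori}, written in an affine chart, do this for all degrees $d\geq pe$ at once.

\begin{theorem}\label{thm:main}
Let $n\geq3$ and $e\geq1$, let $p$ be an odd prime, and suppose that $m=(p+1)e-n-2$ is positive. Then a very general hypersurface $X\subset\PP^{n+1}_{\CC}$ of degree $d\geq pe$ satisfies
\[ \fg(X)\geq\min\left\{\frac{(p-1)m}{2},\ \frac{(m+1)(m+2)}{2}\right\}. \]
\end{theorem}

\begin{proof}
Since $X$ is very general, we may assume that the coefficients of its equation are algebraically independent over $\QQ$. By Proposition~\ref{prop:cover}, it suffices to prove that $\fg(X)\geq\fg(Z)$.

Let $W$ be the ring of Witt vectors of $k$. Lift $h$ to a polynomial $\tilde h\in W[x_1,\dots,x_{n+1}]$ of degree $e$. Regard $f$ as a polynomial of degree at most $d$, and lift all of its coefficients, including those equal to zero, to obtain a polynomial $\tilde f$. Each residue class in $W$ is uncountable, so we can choose these lifts to be algebraically independent over the field generated by the coefficients of $\tilde h$. Then
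\[ G=\tilde h^p-p^p\tilde f \]
has degree $d$, and its coefficients are algebraically independent over $\QQ$. The algebraic closure of $\Frac W$ has the same cardinality as $\CC$. We can therefore identify it with $\CC$ in such a way that $G=0$ is the affine equation of $X$.

Choose a fibration $X\dashrightarrow B$ in irreducible curves of genus $g=\fg(X)$. It is defined over a finite extension $K$ of $\Frac W$. Put $E=K(X)$ and $F=K(B)$. As the characteristic is $0$, the curve of $E/F$ is smooth and geometrically connected of genus $g$.

The ring of integers $R\subset K$ is a DVR with residue field $k$; let $t$ be a uniformizer. In $R[x_1,\dots,x_{n+1},w]$, the ideal of $Z$ is a prime of height $3$ generated by
\[ t,\qquad\tilde h-pw,\qquad w^p-\tilde f. \]
These elements thus form a regular system of parameters in the localization at that prime. The quotient of this localization by the last two is a DVR with uniformizer $t$ and residue field $k(Z)$. Its fraction field is $E$, because over $K$ the last two equations say that $w=\tilde h/p$ and $G=0$.

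Let $F_0\subset k(Z)$ be the residue field of $F$ for this valuation. Lifts of algebraically independent residues are algebraically independent, so $F_0/k$ and $k(Z)/F_0$ have transcendence degrees at most $n-1$ and $1$, respectively. Both bounds are attained, since $\dim Z=n$. Proposition~\ref{prop:specialize} now gives $\fg(Z)\leq g(k(Z)/F_0)\leq g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $e=\lceil(n+\lfloor(g+5)/2\rfloor)/(p+1)\rceil$. Then $d\geq pe$ and $m\geq\lfloor(g+1)/2\rfloor$, so $m\geq1$ and $2m\geq g$. Therefore
\[ \frac{(p-1)m}{2}\geq\frac{p-1}{2}\geq g+1\qquad\text{and}\qquad\frac{(m+1)(m+2)}{2}\geq2m+1\geq g+1, \]
and Theorem~\ref{thm:main} gives $\fg(X)\geq g+1$.
\end{proof}

\section{A linear bound in terms of the dimension and degree}

To get an explicit bound from Theorem~\ref{thm:main}, one can use the same prime for all $n$ and $d$.

\begin{corollary}\label{cor:linear}
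A very general hypersurface $X\subset\PP^{n+1}_{\CC}$ of dimension $n\geq3$ and degree $d$ satisfies
\[ \fg(X)\geq4\lfloor d/3\rfloor-n-2. \]
\end{corollary}

\begin{proof}
We may assume that the right-hand side is positive. It is the number $m$ attached to $p=3$ and $e=\lfloor d/3\rfloor$, and for $p=3$ the minimum in Theorem~\ref{thm:main} equals $m$.
\end{proof}

Theorem~\ref{thm:B} follows, since its hypothesis gives $4\lfloor d/3\rfloor\geq n+g+3$. For Calabi--Yau hypersurfaces, where $d=n+2$, the corollary gives $\fg(X)\geq n/3-2$.

\begin{remark}
Put $N=n+2$. The second theorem in the introduction of \cite{CCJS} states that $\fg(X)\geq\frac15\sqrt N-1$ when $d\geq N-\frac14\sqrt N$. This has content only for $N>25$. In that range, Corollary~\ref{cor:linear} gives the larger bound $\frac13(N-\sqrt N-8)$.
\end{remark}

\end{document}
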